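# A short proof of the large tight component theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Wang, Zhang and Zhou proved that, for odd $r$, every $r$-graph of density at least $1-2^{-r}\binom r{(r-1)/2}$ has a tight component of density $1/2-o(1)$. We give a short, self-contained proof, which removes the error term and works for every number of vertices. The main idea is to keep the hypergraph fixed and deform the measure. We also simplify the application to tight Hamilton cycles.

## 1. Introduction

The *tight components* of a $k$-uniform hypergraph ($k$-graph) $H$ are the components of the graph on $E(H)$ in which two edges are adjacent if they share $k-1$ vertices. For odd $r$, put
$$\beta_r=2^{-r}\binom r{(r-1)/2},\qquad q_r=1-\beta_r .$$

Lang and Sanhueza-Matamala [10] conjectured that every $r$-graph of density at least $q_r$ has a tight component of density $1/2-o(1)$. A construction of Han and Zhao [5] shows that this is asymptotically best possible. The case $r=3$ is due to Lang, Schacht and Volec [11].

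Lin, Wang, Zhang and Zhou [12] proved the conjecture, together with the same statement for $(r-1)$-graphs. They also showed that a large $r$-graph of density $q_r+\varepsilon$ has a tight component of density at least $1/2+\varepsilon/4$. We prove the following exact form of these results.

**Theorem 1.** *Let $r$ be odd, $1\le k\le r$ and $n\ge k$. Every $n$-vertex $k$-graph with at least $q_r\binom nk$ edges has a tight component with at least $\frac12\binom nk$ edges. If it has at least $(q_r+\varepsilon)\binom nk$ edges, where $\varepsilon>0$, then it has a tight component with at least $(\frac12+\varepsilon)\binom nk-1$ edges.*

Let $\delta_d(H)$ be the least number of edges containing a set of $d$ vertices. Let $\delta_d^{\mathrm{HC}}(k)$ be the infimum of all $\delta$ such that, for large $n$, every $n$-vertex $k$-graph with $\delta_d(H)\ge\delta\binom{n-d}{k-d}$ has a tight Hamilton cycle. We also reprove the application given in [12]. Its cases $r=1$ and $r=3$ were known earlier [14, 11].

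**Theorem 2.** *If $r$ is odd and $k\ge r(3-2q_r)$, then $\delta_{k-r}^{\mathrm{HC}}(k)=q_r$.*

### What is new

The proof in [12] is the only earlier one we know. It quotes Harper's isoperimetric theorem for Hamming graphs [6] and evaluates the resulting profile at $1/2$ by a long calculation in three cases. It then extends this bound to an interval of densities. Finally it places a component in that interval, using induction on the uniformity and the Kruskal–Katona theorem. Our proof differs as follows.

- **A continuity argument (Lemma 4)** replaces the induction through links, the Kruskal–Katona theorem and all analysis of the profile away from $1/2$.
- **One ratio identity, (1),** replaces the three-case calculation.
- **Floyd's sampling map** transfers the result from product spaces to hypergraphs without loss. This removes the error term.
- **Harper's theorem is proved here** in about a page (Section 3). Beyond calculus, Theorem 1 uses only Newton's inequalities.

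Like [12], we deduce Theorem 2 from the Hamilton framework theorem of [10]. We verify its hypotheses directly. A symmetry argument replaces switchers, arcs and the vicinity lemmas, and a double count replaces Frankl's shadow–matching inequality.

## 2. Proof of Theorem 1

A *space of dimension $r$* is a product $\Omega=\Omega_1\times\dots\times\Omega_r$ of finite sets with a product probability measure $\mu=\mu_1\times\dots\times\mu_r$. Points of measure zero are allowed. Two points are *adjacent* if they differ in exactly one coordinate, and components of subsets of $\Omega$ refer to this adjacency. For $A\subseteq\Omega$, let $N(A)$ consist of $A$ and all its neighbours, and let $\partial A=N(A)\setminus A$.

We use two known facts. Both are proved in full in Section 3.

**Lemma A** (Harper [6]). *Let $A$ be a subset of a space of dimension $r$, with $0<\mu(A)<1$. Then there are $j\in[r]$ and a binomial variable $S\sim\mathrm{Bin}(r,p)$ such that $\Pr(S<j)=\mu(A)$ and $\Pr(S=j)\le\mu(\partial A)$.*

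**Lemma B.** *Let $a,b\ge1$ and put $x_c=\frac{a-c}{a+b-2c}$. The median of the distribution $\mathrm{Beta}(a,b)$, whose density on $(0,1)$ is proportional to $x^{a-1}(1-x)^{b-1}$, lies between $x_0$ and $x_{1/3}$.*

The bound by the mean $x_0$ is classical [4]. The approximation $x_{1/3}$ is Kerman's [9], and it is shown to be a bound in [13, Theorem 5].

### Sets of measure one half

**Proposition 3.** *In a space of odd dimension $r$, every set $A$ of measure $1/2$ satisfies $\mu(\partial A)\ge\beta_r$.*

*Proof.* Take $j$ and $S\sim \mathrm{Bin}(r,p)$ from Lemma A. Write $r=2m-1$, $a=j$ and $b=2m-a$. Then $\Pr(S\ge a)=1/2$ is the probability that the $a$-th smallest of $r$ independent uniform points of $(0,1)$ is at most $p$. Hence $p$ is the median of $\mathrm{Beta}(a,b)$.

The probability $\Pr(S=a)=\binom ra p^a(1-p)^{b-1}$ is log-concave in $p$. By Lemma B, it therefore suffices to show that
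$$M_c(a):=\binom ra\frac{(a-c)^a(b-c)^{b-1}}{(2m-2c)^r}\ \ge\ \beta_r\qquad\text{for }c\in\{0,\tfrac13\}.$$
We have $M_c(m)=\beta_r$. For $1\le a<r$, cancelling factors gives
$$\frac{M_c(a)}{M_c(a+1)}=\frac{e_c(b-1)}{e_c(a)}\cdot\frac{1-\frac c{b-1}}{1-\frac c{a+1}},\qquad\text{where }e_c(i)=\Big(1+\frac1{i-c}\Big)^i. \tag{1}$$

The sequence $e_c(1),e_c(2),\dots$ is nondecreasing. Indeed, for $y=i-c\ge1$,
$$\frac{d}{di}\log e_c(i)=\log\Big(1+\frac1y\Big)-\frac{y+c}{y(y+1)}\ \ge\ \frac2{2y+1}-\frac{y+1/3}{y(y+1)}\ \ge\ 0,$$
and the one remaining comparison is $e_{1/3}(1)=\frac52<\frac{64}{25}=e_{1/3}(2)$.

If $a<m$, then $b-1\ge a+1$, so both factors in (1) are at least $1$. If $a\ge m$, then $b-1<a$, so both are at most $1$. Thus $M_c$ is smallest at $a=m$. ∎

### Deforming the measure

**Lemma 4.** *Let $G$ be a subset of a space $\Omega$ of odd dimension $r$.*

*(a) If $\mu(G)>q_r$, then $G$ has a component of measure greater than $1/2$.*

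*(b) If $\mu$ is uniform and $\mu(G)=q_r$, then $G$ has a component of measure at least $1/2$.*

*(c) If $\mu$ is uniform and $\mu(G)\ge q_r+\varepsilon$ with $\varepsilon>0$, then $G$ has a component of measure at least $1/2+\varepsilon-1/|\Omega|$.*

*Proof.* (a) The measure of $G$ is an affine function of each $\mu_i$. So, for $i=1,\dots,r$ in turn, we can move $\mu_i$ along a segment to a suitable point mass without ever decreasing the measure of $G$. We end with the point mass at some $v\in G$.

Let $C$ be the component of $G$ containing $v$. Since $\partial C$ is disjoint from $G$, its measure is less than $\beta_r$ throughout the motion. By Proposition 3, the measure of $C$ is never $1/2$. It varies continuously and ends at $1$, so it started above $1/2$.

(b) Suppose that a function of $(\mu_1,\dots,\mu_r)$ is affine in each $\mu_i$ and has an interior local maximum. Varying one $\mu_i$ at a time shows that it is constant nearby. Being a polynomial, it is then constant.

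The measure of $G$ is not a constant function, since it equals $1$ at some point mass. So there are product measures arbitrarily close to $\mu$ that give $G$ measure greater than $q_r$. Apply (a) to them and pass to the limit.

(c) Take $C$ from (a), and delete its points one at a time until at most measure $1/2$ of it remains. No component of what is left of $G$ has measure greater than $1/2$. By (a), the deleted measure is at least $\varepsilon$. It is also at most $\mu(C)-1/2+1/|\Omega|$. ∎

### From products to hypergraphs

*Proof of Theorem 1.* We use Floyd's sampling algorithm [2]. Let $\Omega_i=[n-k+i]$ for $i\le k$, and let $\Omega_i$ be a single point for $k<i\le r$. Give $\Omega$ the uniform measure. For $x\in\Omega$, set $S_0=\varnothing$ and, for $i=1,\dots,k$,
$$S_i=\begin{cases}S_{i-1}\cup\{x_i\}&\text{if }x_i\notin S_{i-1},\\ S_{i-1}\cup\{n-k+i\}&\text{otherwise.}\end{cases}$$
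Put $\varphi(x)=S_k$.

Each $i$-subset $T$ of $[n-k+i]$ arises from exactly $i$ pairs $(S_{i-1},x_i)$, one for each choice of $x_i\in T$. By induction, $\varphi(x)$ is uniformly distributed on $\binom{[n]}k$.

Suppose that $x$ and $x'$ differ only in coordinate $j$. Then $|S_i\cup S_i'|\le i+1$ for all $i$. This is clear for $i\le j$. At each later step the union gains just one element: $x_i$ if $x_i$ was not yet in the union, and $n-k+i$ otherwise. So $\varphi(x)$ and $\varphi(x')$ share at least $k-1$ elements.

Now let $H$ be a $k$-graph on $[n]$, and let $G=\varphi^{-1}(E(H))$. Then $\mu(G)=|E(H)|/\binom nk$. Every component $C$ of $G$ is mapped into a single tight component of $H$, which has at least $\mu(C)\binom nk$ edges. Since $|\Omega|\ge\binom nk$, Lemma 4 gives both assertions. ∎

## 3. Proofs of Lemmas A and B

A *coin* is a $\{0,1\}$-valued random variable, and its *bias* is its mean. We write $\bar p=1-p$. A sum $R$ of independent coins is supported on an interval of integers, and its generating polynomial has only real roots. By Newton's inequalities,
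$$\Pr(R=i)^2>\Pr(R=i-1)\Pr(R=i+1)\quad\text{whenever }\Pr(R=i)>0. \tag{2}$$

### Proof of Lemma A

We pass first to a down-set in a weighted cube, then to a Hamming ball, and then to equal biases. Steps 1 and 3 use Hoeffding's ideas of two-point reduction [7] and of varying two coins at a time [8]. Step 2 is a version, for unequal biases, of an inequality of Bollobás and Leader [3]. The uniform variable in it plays the role of their fractional set systems.

**Step 1. We may assume that $\Omega=\{0,1\}^r$, that all biases lie in $(0,1)$, and that $A$ is a down-set.**

We modify one factor at a time, preserving $\mu(A)$ and not increasing $\mu(N(A))$. Write $\Omega=Y\times\Omega_i$, and let $\nu$ be the measure on $Y$. For $u\in[0,1)$, define subsets of $Y$ by
$$A_u=\big\{y:\ \mu_i\{x:(y,x)\in A\}>u\big\},\qquad B_u=A_0\cup N(A_u).$$
If $y\in B_u$, then the fibre of $N(A)$ over $y$ has measure greater than $u$. Hence
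$$\mu(A)=\int_0^1\nu(A_u)\,du,\qquad \mu(N(A))\ge\int_0^1\nu(B_u)\,du .$$

This pair of integrals lies in the convex hull of the finitely many points $(\nu(A_u),\nu(B_u))$ in the plane. The lowest point of the hull on the same vertical line is a convex combination of two of these points, possibly equal. So there are $u\le v$ and $p\in(0,1)$ with
$$\bar p\,\nu(A_u)+p\,\nu(A_v)=\mu(A),\qquad \bar p\,\nu(B_u)+p\,\nu(B_v)\le\mu(N(A)).$$

Replace $\Omega_i$ by $\{0,1\}$ with bias $p$, and replace $A$ by $A'=(A_u\times\{0\})\cup(A_v\times\{1\})$. Since $A_v\subseteq A_u\subseteq A_0$, the set $A'$ is decreasing in coordinate $i$, and
$$N(A')\subseteq(B_u\times\{0\})\cup(B_v\times\{1\}).$$
If $A$ was decreasing in an earlier coordinate, then so are $A_u$, $A_v$ and $A'$.

**Step 2. The lemma holds with $S$ a sum of $r$ independent coins.**

Let $\xi_1,\dots,\xi_r$ be the coordinates, and let $U$ be an independent uniform variable on $(0,1)$. Put $F_r(t)=\Pr(U+\xi_2+\dots+\xi_r\le t)$. We prove by induction on $r$ that every down-set $A$ satisfies
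$$\mu(A)\ge F_r(t)>0\quad\Longrightarrow\quad\mu(N(A))\ge F_r(t+1). \tag{3}$$

For $r=1$, the set $N(A)$ is the whole space. For $r\ge2$, let $F=F_{r-1}$ and let $p$ be the bias of $\xi_r$, so that
$$F_r(t)=\bar pF(t)+pF(t-1).$$
Let $A^0\supseteq A^1$ be the slices of $A$ at $\xi_r=0$ and $\xi_r=1$, with measures $a_0\ge a_1$. The corresponding slices of $N(A)$ are $N(A^0)$ and $N(A^1)\cup A^0$.

If $a_0\ge F(t)$, then induction gives $\mu(N(A))\ge\bar pF(t+1)+pa_0\ge F_r(t+1)$.

Otherwise $F(t-1)<a_1\le a_0<F(t)$. So $a_i=F(t_i)$ for some $t-1<t_1\le t_0<t$. The density of $F$ is $f(u)=\Pr(\xi_2+\dots+\xi_{r-1}=\lfloor u\rfloor)$, and $f(t_0)>0$ because $0<F(t_0)<1$. Put $\lambda=f(t_0+1)/f(t_0)$. By (2), the function
$$\Psi(u)=F(u+1)-\lambda F(u)$$
is nondecreasing for $u\le t_0$ and nonincreasing for $u\ge t_0$. Applying the induction hypothesis to both slices, we get
$$\begin{aligned}\mu(N(A))&\ge\bar pF(t_0+1)+pF(t_1+1)\\&=\bar p\,\Psi(t_0)+p\,\Psi(t_1)+\lambda\mu(A)\\&\ge\bar p\,\Psi(t)+p\,\Psi(t-1)+\lambda F_r(t)=F_r(t+1).\end{aligned}$$
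This proves (3).

Now choose $t\in(0,r)$ with $F_r(t)=\mu(A)$, and put $j=\lceil t\rceil$. Replace $\xi_1$ by the indicator of the event $U>t-j+1$, and let $S=\xi_1+\dots+\xi_r$. Then
$$\Pr(S<j)=F_r(t)=\mu(A),\qquad \Pr(S\le j)=F_r(t+1)\le\mu(N(A)).$$

**Step 3. The biases may be taken equal.**

Fix $j$. By compactness, choose biases $(p_1,\dots,p_r)\in[0,1]^r$ that minimise $\Pr(S\le j)$ subject to $\Pr(S<j)=\mu(A)$. Some choice of equal biases satisfies this constraint, so we are done if the minimum is $1$. Assume that it is less than $1$, and suppose for a contradiction that, say, $p_1\ne p_2$.

Let $R=\xi_3+\dots+\xi_r$ and $g_i=\Pr(R=i)$. Both $S<j$ and $S>j$ have positive probability, so $g_{j-1}>0$. Write the generating polynomial of $\xi_1+\xi_2$ as $u+(1-u-v)z+vz^2$. Then
$$\Pr(S\le i)=\Pr(R<i)+ug_i-vg_{i-1}.$$

Add $\eta(g_{j-2},g_{j-1})$ to $(u,v)$, where $\eta>0$ is small. The polynomial had discriminant $(p_1-p_2)^2>0$ and a positive middle coefficient. So it still has real roots and nonnegative coefficients summing to $1$. It is therefore still the generating polynomial of a sum of two independent coins.

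The value of $\Pr(S\le j-1)$ is unchanged. The value of $\Pr(S\le j)$ changes by $\eta(g_{j-2}g_j-g_{j-1}^2)$, which is negative by (2). This contradicts minimality. ∎

### Proof of Lemma B

We change variable and reflect the density about $x_c$, as is done for $c=1/2$ in [12]. By the symmetry $x\mapsto1-x$, assume that $a\le b$. Let $c\in\{0,\frac13\}$, so that $x_c\le1/2$.

Put $w=x(1-x)$ and use the variable $s=\int_{x_c}^xw^{c-1}\,dx$. Primes denote $\frac d{ds}=w^{1-c}\frac d{dx}$. The range of $s$ is an interval $(-L_1,L_2)$ with $L_1\le L_2\le\infty$. As a function of $s$, the quantity $w$ is symmetric and unimodal about the nonnegative point corresponding to $x=1/2$. Hence
$$w(s)\ge w(-s)\qquad(0<s<L_1). \tag{4}$$

The density of $s$ is proportional to $h=x^{a-c}(1-x)^{b-c}$, and
$$(\log h)'=-(a+b-2c)\,z,\qquad\text{where } z=(x-x_c)w^{-c}.$$
Put $y(s)=-z(-s)$. Then $y(0)=z(0)=0$. On $(0,L_1)$, both $y$ and $z$ are positive, and
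$$\frac d{ds}\log\frac{h(s)}{h(-s)}=(a+b-2c)(y-z). \tag{5}$$

For $c=0$, we have $L_1=\infty$ and $z'=w$. So (4) gives $y\le z$, and (5) gives $h(s)\le h(-s)$ for all $s>0$. Thus the median is at most $x_0$.

For $c=1/3$, we have $z'=w^{1/3}-(x-x_c)\frac d{dx}w^{1/3}$, and so
$$z''=-w^{2/3}(x-x_c)\frac{d^2}{dx^2}w^{1/3}=Kz,\qquad\text{where }K=\tfrac29(1-w)w^{-2/3}.$$
Since $K$ decreases as $w$ increases, (4) gives
$$(y'z-yz')'=\big(K(-s)-K(s)\big)yz\ge0.$$
So $y/z$ is nondecreasing. It tends to $1$ as $s\to0$, because $y'(0)=z'(0)>0$. Hence $y\ge z$, and (5) gives $h(s)\ge h(-s)$ on $(0,L_1)$. Thus the median is at least $x_{1/3}$. ∎

The proof of Theorem 1 is now complete.

## 4. Tight Hamilton cycles

We use the same general embedding theorem as [12].

**Framework theorem** (Lang and Sanhueza-Matamala [10, Theorem 1.1], with clusters of size one). *Let $1\le d<k$ and $\delta\in[0,1]$. Suppose that, for every $\varepsilon>0$ and all large $n$, one can assign to each $n$-vertex $k$-graph $H$ with $\delta_d(H)\ge(\delta+\varepsilon)\binom{n-d}{k-d}$ a spanning subgraph $H^*$ such that:*

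- *(F1) $H^*$ is a tight component of $H$.*
- *(F2) $H^*$ has a perfect fractional matching, that is, nonnegative edge weights summing to $1$ at every vertex.*
- *(F3) $H^*$ has a closed tight walk of length $1$ modulo $k$, that is, a cyclic sequence of vertices of such a length in which any $k$ consecutive terms form an edge.*
- *(F4) $H_1^*\cup H_2^*$ is tightly connected whenever two such $k$-graphs $H_1,H_2$ arise by deleting different vertices from one $(n+1)$-vertex $k$-graph.*

*Then $\delta_d^{\mathrm{HC}}(k)\le\delta$.*

*Proof of Theorem 2.* Put $d=k-r$. The hypothesis says that $d\ge2r\beta_r$.

The lower bound is the construction of Han and Zhao [5]. Let $X$ contain half of the vertices, and take all $k$-sets $e$ with $|e\cap X|\ne\lceil k/2\rceil$. The minimum $d$-degree is at least $(q_r-o(1))\binom{n-d}r$. Along a tight Hamilton cycle, $|e\cap X|$ would average $k/2$ and change by at most $1$ at each step. It would therefore take the forbidden value.

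For the upper bound, let $n$ be large. Let $H$ be a $k$-graph on an $n$-set $V$ with $\delta_d(H)\ge(q_r+\varepsilon)\binom{n-d}r$, and let $\widehat H\subseteq V^k$ be the set of all orderings of its edges. For each $d$-tuple $s$ of distinct vertices, the set
$$G_s=\{x\in V^r:(s,x)\in\widehat H\}$$
has density at least $q_r+\varepsilon-o(1)$. By Lemma 4(c), it has a component $C_s$ of density at least $1/2+\varepsilon-o(1)$.

Any two of the sets $C_s$ intersect. If $s$ and $s'$ differ in one coordinate and $x\in C_s\cap C_{s'}$, then $(s,x)$ and $(s',x)$ are adjacent. Any two tuples $s$ are linked by a sequence of such changes. So all the sets $\{s\}\times C_s$ lie in one component $K$ of $\widehat H$, and
$$|K|\ge(1/2+\varepsilon/2)\,n^k .$$
Only one component can be this large, so **$K$ is invariant under all permutations of the coordinates**. Let $H^*$ consist of the edges whose orderings lie in $K$.

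**(F1).** Two edges share exactly $k-1$ vertices if and only if they have adjacent orderings. So $H^*$ is a tight component. It covers every vertex, since every vertex lies in some $s$.

**(F2).** Suppose that $H^*$ has no perfect fractional matching. By Farkas' lemma, there is a weighting $w\colon V\to\mathbb R$ of total weight $0$ in which every edge of $H^*$ has positive weight.

As in [1], let $s$ list $d$ vertices of smallest weight, and reset each of their weights to their average, which we call $-\lambda$. The total weight is still $0$ and $w\ge-\lambda$ everywhere, so $\lambda\ge0$. Every $x\in C_s$ satisfies $\sum_{i=1}^rw(x_i)>d\lambda$.

Let $L_i$ be the set of points of $V^r$ that agree with some point of $C_s$ outside coordinate $i$. Summing over that coordinate first gives $\sum_{x\in L_i}w(x_i)=0$. The set $L_i\setminus C_s$ is disjoint from $G_s$, so it has at most $\beta_rn^r$ points. Hence $\sum_{x\in C_s}w(x_i)\le\lambda\beta_rn^r$. Summing over $i$ gives
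$$\tfrac12d\lambda n^r\le d\lambda|C_s|<\sum_{x\in C_s}\sum_{i=1}^rw(x_i)\le r\lambda\beta_rn^r .$$
This contradicts $d\ge2r\beta_r$.

**(F3).** Take $x^0=(v_1,\dots,v_k)\in K$. By invariance, $K$ contains a path $x^0,x^1,\dots,x^t$ with $x^t=(v_k,v_1,\dots,v_{k-1})$. Write these tuples one after another and append $v_k$. Any $k$ consecutive entries are a rearrangement of some $x^i$, so they form an edge of $H^*$. The sequence begins and ends with $v_1,\dots,v_k$. Identifying these two copies gives a closed tight walk of length $tk+1$.

**(F4).** The components $K_1,K_2$ chosen for $H_1,H_2$ satisfy $|K_1|+|K_2|\ge(1+\varepsilon)n^k>(n+1)^k$. So they intersect, and $H_1^*$ and $H_2^*$ share an edge.

The framework theorem now gives $\delta_d^{\mathrm{HC}}(k)\le q_r$. ∎
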